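# Optimal Causal Rate-Constrained Coding of Correlated Wiener Processes by Isolated Encoders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of $L$ encoders causally observes one block of coordinates of a vector Wiener process with covariance $\Sigma$. The encoders cannot hear one another and receive no feedback. A decoder tracks the whole process in real time from codewords of total rate $R$ nats per second. Even a single encoder that sees every coordinate incurs a mean-square error of at least $(\operatorname{tr}\Sigma^{1/2})^2/(2R)$, unless timing information is free. We prove that isolated encoders with deterministic sampling times, working on a single realization of the process, attain this bound within a factor $1+Cd^{-1/3}\sqrt{\ln 2d}$. Here $d\ge1$ is the effective dimension per encoder and $C$ is an absolute constant, so the guarantee is uniform in the number of encoders and in their correlation. In the Shannon-theoretic regime of many parallel copies, we find the exact minimum sum rate for every number of encoders, covariance, sampling period and set of individual distortion constraints. It equals the centralized rate. The corresponding problem for memoryless Gaussian sources is solved only in special cases, and there isolation generally costs rate. For every Gauss–Markov source with nondegenerate noise, we determine the sum rate up to an additive term that vanishes with the distortion. We also treat event-triggered sampling, noisy channels and impulse control.

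**Index Terms:** Causal lossy source coding, multiterminal source coding, sequential estimation, sampling.

## I. Introduction

### A. System Model

The source is an $n$-dimensional Wiener process $\{W_t\}_{t=0}^T$ with $W_0=0$ and $\operatorname{Cov}(W_t)=t\Sigma$, where $\Sigma\succ0$. Its coordinates are divided into blocks $W^1,\dots,W^L$. Encoder $i$ observes only $W^i$. At predetermined times it sends binary codewords, which reach the decoder without error or delay. From the codewords received up to time $t$, the decoder forms an estimate $\hat W_t$.

A codeword of $b$ bits is said to have length $b\ln2$ nats. The rate and distortion constraints are

$$\frac1T\,(\text{total length of all codewords})\le R, \tag{1}$$

$$\frac1T\,\mathbb E\int_0^T|W_t-\hat W_t|^2\,dt\le D. \tag{2}$$

A positive definite weight on each block can be absorbed into $\Sigma$ by a change of coordinates at each encoder. We ask for the best tradeoff between (1) and (2), and how much is lost by isolating the encoders.

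### B. Literature Review

Guo and Kostina [1] solved the problem for one encoder and a scalar Wiener process when the time stamps are free. Threshold sampling with a sign-of-innovation (SOI) bit achieves distortion $1/(6R)$ at $R$ bits per second. For deterministic sampling with at least one bit per sample, they obtained the informational value $5/(6R)$. Nar and Başar [2] studied centralized sampling of a vector Wiener process with real-valued samples. Berger [3] found the noncausal distortion-rate function.

Gorbunov and Pinsker [4] computed the causal rate-distortion function of a scalar Gauss–Markov source. Tanaka et al. [5] expressed its vector version as a semidefinite program. Continuous-time versions appear in Tanaka et al. [6] and Cuvelier et al. [7]. All these works have a single encoder.

With several encoders, the basic scheme is the quantize-and-bin scheme of Berger and Tung [8]. For memoryless Gaussian sources, Wagner et al. [9] proved it optimal for two scalar encoders, and sum-rate optimal in a symmetric case with more encoders. Wang et al. [10] and Yang et al. [11] gave further sufficient conditions. The loss relative to joint encoding vanishes at high resolution [12]. At finite resolution it is generally positive; see [13] for the symmetric case.

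Kostina and Hassibi [14] extended the Berger–Tung bounds to causal coding of many parallel copies. They studied noisy observations of a scalar Gauss–Markov source, and they named causal multiterminal coding as a direction for further work. Li et al. [15] derived directed-information lower bounds for control with several sensors. Chang et al. [16] studied lossless distributed coding of streams with decoding delay. Ordentlich and Erez [17] gave a distributed lattice scheme that has a one-shot version.

### C. Contribution

We show that isolation costs nothing in sum rate for causal coding of many parallel copies of a vector Wiener process (Theorem 2). To our knowledge, this is the first exact solution of a quadratic Gaussian multiterminal problem that covers all numbers of encoders, covariances and distortion levels. The reason is an identity: for a random walk, the Lagrange multiplier of the distortion constraints equals the precision matrix of the optimal test channel. The former is block diagonal, so the latter is too.

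Our main result (Theorem 1) dispenses with parallel copies. This is harder, because the horizon is unbounded, the number of encoders is arbitrary, and codewords may have bounded average length. Binning errors then keep occurring, so a union bound is of no use, and no feedback is available to repair them. We replace the analysis of error propagation by an entropy balance. It shows that a decoder which samples from its posterior predicts nearly as well as one that has never erred. Coarser copies of the code, of small total rate, then convert this bound in probability into a bound in mean square.

Several ingredients are borrowed. The centralized converse is known in substance [4]–[7]. The codebooks are those of Li and El Gamal [18] and Li and Anantharam [19]. The sampling step is inspired by leverage-score sampling [20] and the randomized Kaczmarz method [21]. The combination of estimates across scales is in the spirit of Lepski's method [22].

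### D. Paper organization

Section II defines the distortion-rate functions. Section III states the main results, and Section IV proves them from five lemmas established in the Appendix. Section V treats timing and channel noise. Section VI treats control.

### E. Notations

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. The $i$th diagonal block of a matrix $P$ is $P_{ii}$. The density of $\mathcal N(x,I)$ is $\varphi_x$. The letter $C$ denotes absolute constants that may change from line to line. Throughout,

$$S=\Sigma^{1/2},\qquad \kappa_i=\operatorname{tr}S_{ii},\qquad \kappa=\operatorname{tr}S,\qquad d=\min_i\frac{\kappa_i}{\|S_{ii}\|}\ge1. \tag{3}$$

We call $d$ the *effective dimension per encoder*.

## II. Distortion-rate functions

### A. Operational distortion-rate function

**Definition 1** (An $(R,D,T)$ distributed causal code). Each encoder $i$ has a deterministic list of sampling times and codeword lengths. Its codeword at time $t$ is a function of $\{W^i_s\}_{s\le t}$. The estimate $\hat W_t$ is a function of the codewords sent up to time $t$. The code satisfies (1) and (2).

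The operational distortion-rate function is

$$D^{\rm op}(R)=\limsup_{T\to\infty}\ \inf\{D:\text{an }(R,D,T)\text{ distributed causal code exists}\}.$$

### B. Informational distortion-rate function

**Definition 2.** A *causal observation* is a filtration $\{\mathcal F_t\}$ such that, for each $t$, the increments of $W$ after $t$ are independent of $\mathcal F_t\vee\sigma(W_s:s\le t)$. The centralized informational function $D^{\rm cen}(R)$ is the limit superior, as $T\to\infty$, of the infimum of the distortion (2) over adapted estimates and causal observations with $I(W;\mathcal F_T)\le RT$.

This benchmark permits joint encoding, conferencing, feedback and common randomness. It permits event-triggered sampling if the information in the time stamps is counted in the rate. In particular, $D^{\rm cen}\le D^{\rm op}$.

### C. Sum rates for parallel copies

In the model of [14], encoder $i$ observes block $i$ of $m$ independent copies of the source. Rates and distortions are divided by $m$.

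**Definition 3.** $R^{\rm par}(D)$ is the infimum of the rates $R$ with the following property. For every $\eta>0$, all large $T$ and then all large $m$, some distributed causal code has per-copy rate at most $R+\eta$ and per-copy distortion at most $D+\eta$.

$R^{\rm par}_\tau(D_1,\dots,D_L)$ is defined in the same way, with two changes. Codewords are sent only at times $\tau,2\tau,\dots$. For each $i$, the per-copy mean-square error of block $i$, averaged over these times, is at most $D_i+\eta$.

## III. Main Results

**Theorem 1.** *There is an absolute constant $C$ such that, for all $n$, $L$, $\Sigma\succ0$ and $R>0$,*

$$\frac{\kappa^2}{2R}=D^{\rm cen}(R)\le D^{\rm op}(R)\le\left(1+C\,\frac{\sqrt{\ln 2d}}{d^{1/3}}\right)\frac{\kappa^2}{2R}. \tag{4}$$

*Proof.* Sections IV-A and IV-D. ∎

For scalar sensors $d=1$. Thus any number of arbitrarily correlated scalar sensors come within a universal factor of an ideal centralized encoder.

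The factor tends to one as $d\to\infty$, however fast $L$ grows. Taking $m$ independent copies multiplies $d$ by $m$, but no product structure is needed. For example, if $\Sigma$ has condition number $\chi$ and every block has at least $p$ coordinates, then $d\ge p/\sqrt\chi$.

Berger's formula [3], applied to the eigencomponents of $W$, gives distortion $2\kappa^2/(\pi^2R)$ for joint encoding with unlimited delay. For large $d$, giving up both cooperation and delay therefore costs only a factor $\pi^2/4$.

The next theorem is exact at every sampling period.

**Theorem 2.** *For all $L$, $\Sigma\succ0$, $\tau>0$ and $D_1,\dots,D_L>0$,*

$$R^{\rm par}_\tau(D_1,\dots,D_L)=\min_{\substack{P\succ0\\ \operatorname{tr}P_{ii}\le D_i\ \forall i}}\ \frac1{2\tau}\ln\det\left(I+\tau\Sigma P^{-1}\right). \tag{5}$$

*The same rate is necessary if the encoders cooperate fully.*

*Proof.* Section IV-B. ∎

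Suppose only the total distortion is constrained, and let $\sigma_j^2$ be the eigenvalues of $\Sigma$. Adding the sampling distortion $\tau\operatorname{tr}\Sigma/2$ to pass to the continuous-time average, (5) becomes

$$R=\frac1\tau\sum_{j}\operatorname{arsinh}\frac{\sigma_j\sqrt{\gamma\tau}}2,\qquad D=\sum_j\sqrt{\frac{\tau^2\sigma_j^4}4+\frac{\tau\sigma_j^2}{\gamma}},\qquad\gamma>0.$$

For a standard scalar process and one bit per sample, $\gamma\tau=9/4$ and $D=5\tau/6$, which is the value found in [1].

The last theorem of this section allows an arbitrary linear drift, stable or not.

**Theorem 3.** *Replace the source by $dX_t=AX_t\,dt+dW_t$ with $X_0=0$, and let $\beta=\operatorname{tr}(A^\top S^{-1}A)$. For every $D>0$ and every division of the coordinates among the encoders,*

$$\frac{\kappa^2}{2D}+\operatorname{tr}A\ \le\ R^{\rm par}(D)\ \le\ \frac{\kappa^2}{2D}+\operatorname{tr}A+\frac{\beta}{\kappa}D. \tag{6}$$

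*The lower bound also holds if the encoders cooperate fully.*

*Proof.* Section IV-C. ∎

Thus the rate grows like $1/D$, while the additive cost of isolation is $O(D)$.

## IV. Proofs of the Main Results

### A. The converse

We work with the source $X$ of Theorem 3. The Wiener process is the case $A=0$. Put

$$\Sigma_\tau=\int_0^\tau e^{-As}\Sigma e^{-A^\top s}ds,\qquad \Phi_\tau(P)=\tfrac12\ln\det(I+\Sigma_\tau P^{-1}).$$

**Lemma 1.** *Consider a causal observation of $m$ independent copies of the source, and times $t_k=t_1+(k-1)\tau$, $1\le k\le N$, with $t_1\in[\tau,2\tau]$ and $N\ge2$. Let $e_{k,j}$ be the error of an $\mathcal F_{t_k}$-measurable estimate of copy $j$ at time $t_k$, and let*

$$P=\frac1{m(N-1)}\sum_{k=1}^N\sum_{j=1}^m\mathbb E\,e_{k,j}e_{k,j}^\top .$$

*Then, with $c$ depending only on $A,\Sigma,\tau$,*

$$\frac1mI(W;\mathcal F_{t_N})\ge(N-1)\big(\tau\operatorname{tr}A+\Phi_\tau(P)\big)-\frac n2\ln(N\operatorname{tr}P)-c. \tag{7}$$

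*Proof.* Appendix A. ∎

The inequality $\det(I+M)\ge1+\operatorname{tr}M$ for $M\succeq0$ and the Cauchy–Schwarz inequality give

$$\Phi_\tau(P)\ge\frac12\ln\left(1+\frac{(\operatorname{tr}\Sigma_\tau^{1/2})^2}{\operatorname{tr}P}\right). \tag{8}$$

Suppose the per-copy information rate and distortion on $[0,T]$ are at most $R$ and $D$. Take $N=\lfloor T/\tau\rfloor-1$. Averaging over $t_1\in[\tau,2\tau]$ shows that some $t_1$ gives $\operatorname{tr}P\le DT/(\tau(N-1))$. Divide (7) by $T$, apply (8), and let $T\to\infty$ and then $\tau\to0$. Since $\Sigma_\tau/\tau\to\Sigma$, we obtain

$$R\ge\operatorname{tr}A+\frac{\kappa^2}{2D}, \tag{9}$$

uniformly in $m$. This proves the lower bounds in (4) and (6).

For the equality in (4), fix $a>0$. Let $Z$ be an independent standard Wiener process, and define

$$dY_t=a(W_t-\hat W_t)\,dt+dZ_t,\qquad \hat W_t=SY_t. \tag{10}$$

The error obeys $de_t=-aSe_t\,dt+dW_t-S\,dZ_t$, so its covariance increases to $S/a$. Hence the distortion is at most $\kappa/a$, and the channel input $ae_t$ has power at most $a\kappa$. The information conveyed by a unit-intensity white Gaussian channel with feedback is at most half the expected input energy [23]. Taking $a=2R/\kappa$ gives $D^{\rm cen}(R)\le\kappa^2/(2R)$.

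### B. Proof of Theorem 2

We first describe the quantizer used in all our codes.

A *Poisson codebook with $B$ labels* in $\mathbb R^p$ is a Poisson process of points $(y,s)\in\mathbb R^p\times(0,\infty)$ with Lebesgue intensity. Each point has an independent label, uniform on $\{1,\dots,B\}$. We call $y$ the point's *location*. For a positive probability density $q$, its *$q$-score* is $s/q(y)$. On input $x$, the encoder selects the point of least $\varphi_x$-score and sends its label.

**Lemma 2** (cf. [18], [19]). *Fix $x$ and $q$.*

*(i) The selected point has location $Y=x+Z$ and $\varphi_x$-score $\zeta$, where $Z\sim\mathcal N(0,I)$ and $\zeta\sim{\rm Exp}(1)$ are independent. Its $q$-score is $\zeta e^{\imath}$, where $\imath=\ln(\varphi_x(Y)/q(Y))$.*

*(ii) Given the selected point and its label, the expected number of other points with that label and with $q$-score at most $\theta$ is at most $\theta/B$.*

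*Proof.* Appendix B. ∎

The next lemma is a Gaussian case of the causal Berger–Tung bound of [14].

**Lemma 3.** *Fix $T$, $\tau$ and a block diagonal $\Gamma\succ0$. Let $P(t)$ be the error covariance of the Kalman filter for $X_t$ based on the observations $Y_k=\Gamma^{1/2}X_{k\tau}+Z_k$, $k\tau\le t$, where the $Z_k$ are i.i.d. $\mathcal N(0,I)$. For every $\eta>0$ and all large $m$, there is a distributed causal code, transmitting at the times $k\tau$, whose total length per copy is at most*

$$\eta+\frac12\sum_{k\tau\le T}\ln\det\big(I+\Gamma P(k\tau-)\big),$$

*and whose per-copy mean-square error in block $i$ is at most $\operatorname{tr}P(t)_{ii}+\eta$ for all $i$ and $t\le T$.*

*Proof.* Appendix C. ∎

The converse part of (5) follows from Lemma 1 with $t_1=\tau$ and $N\to\infty$. Here we use that the right side of (5) is convex, and hence continuous, in $(D_1,\dots,D_L)$.

For achievability, note that the feasible set in (5) is bounded and that the objective diverges as $P$ becomes singular. So a minimizer $P$ exists. The constraints are linear, so there are Lagrange multipliers $\gamma_i\ge0$ with

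$$P^{-1}-(P+\tau\Sigma)^{-1}=\Gamma,\qquad \Gamma=\operatorname{diag}(\gamma_1I,\dots,\gamma_LI). \tag{11}$$

The left side is positive definite, so $\Gamma\succ0$. Equation (11) says precisely that $P$ is a fixed point of the Kalman recursion

$$P'\mapsto\big((P'+\tau\Sigma)^{-1}+\Gamma\big)^{-1}.$$

This recursion is monotone and starts from $0$, so $P(k\tau)\preceq P$ for all $k$. By (11) again,

$$\det\big(I+\Gamma P(k\tau-)\big)\le\det\big(I+\Gamma(P+\tau\Sigma)\big)=\det(I+\tau\Sigma P^{-1}).$$

Lemma 3 completes the proof. ∎

The argument is specific to random walks. For $X_{k+1}=\alpha X_k+V_k$ with $\operatorname{Cov}V_k=\Sigma$, the multiplier at an interior optimum is $P^{-1}-\alpha^2(\alpha^2P+\Sigma)^{-1}$. The test channel has precision $P^{-1}-(\alpha^2P+\Sigma)^{-1}$. The two agree only when $\alpha^2=1$.

### C. Proof of Theorem 3

The lower bound is (9). For the upper bound, apply Lemma 3 with $\Gamma=a^2\tau I$. As $\tau\to0$, the covariance $P(t)$ converges uniformly on $[0,T]$ to that of the Kalman–Bucy filter for $dY_t=aX_t\,dt+dZ_t$.

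That filter is at least as good as the filter with constant gain $K=S+A/a$, whose error obeys $de_t=-aSe_t\,dt+dW_t-K\,dZ_t$. The mean-square error of the latter is at most

$$D(a)=\frac{\kappa+\operatorname{tr}(K^\top S^{-1}K)}{2a}=\frac\kappa a+\frac{\operatorname{tr}A}{a^2}+\frac\beta{2a^3}.$$

Since $\ln\det(I+\Gamma P)\le a^2\tau\operatorname{tr}P$, distortion $D(a)$ is achievable at rate $a^2D(a)/2$.

The function $D(a)$ is continuous, is at least $\kappa/(2a)$, and tends to $0$ as $a\to\infty$. So we may choose $a$ with $D(a)=D$. Then

$$\frac{a^2D}2=\Big(a\kappa-\frac{a^2D}2\Big)+\operatorname{tr}A+\frac\beta{2a}\le\frac{\kappa^2}{2D}+\operatorname{tr}A+\frac{\beta D}\kappa .\qquad∎$$

### D. Proof of the upper bound in Theorem 1

We build a random code from independent *layers* and remove the randomness at the end. Put

$$\varepsilon=d^{-1/3}\in(0,1],\qquad \ell_0=16\ln(2/\varepsilon).$$

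A layer has two parameters, a speed $a>0$ and a reliability $\ell\ge\ell_0$.

*1) Sampling policy of a layer.* Let

$$f_i=a\kappa_i\varepsilon^2,\qquad g_i=a/\sqrt{f_i},\qquad P=S/a,$$

and let $H_i$ be the matrix with $H_iw=g_iw^i$. Then $\sum_if_iH_i^\top H_i=a^2I$ and $H_iPH_i^\top=S_{ii}/(\kappa_i\varepsilon^2)$. By (3),

$$\sum_if_iPH_i^\top H_iP=\Sigma,\qquad H_iPH_i^\top\preceq\varepsilon I,\qquad \operatorname{tr}H_iPH_i^\top=\varepsilon^{-2}. \tag{12}$$

The *schedule* consists of $L$ independent Poisson processes on $\mathbb R$ with intensities $f_i$, independent of $W$. Only its positive points $t_1<t_2<\cdots$ are used for transmission. The negative points serve to make the codeword lengths stationary.

If $t_k$ belongs to process $i_k$, then encoder $i_k$ applies a fresh Poisson codebook $\mathcal C_k$ to $x_k=H_{i_k}W_{t_k}$. Let $J_k$ be the selected point, $Y_k=x_k+Z_k$ its location, and $M_k$ the transmitted label. By Lemma 2, given $W$ and the schedule, the $Z_k$ are independent standard Gaussian vectors.

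The *reference filter* $\bar W$ starts at $0$, is constant between samples, and jumps according to

$$\bar W_{t_k}=\bar W_{t_k-}+PH_{i_k}^\top\big(Y_k-H_{i_k}\bar W_{t_k-}\big). \tag{13}$$

The decoder cannot run this filter, since it receives $M_k$ and not $Y_k$.

**Lemma 4.** *There are random matrices $\Pi_i(t)$, each a fixed function of the schedule strictly before $t$ viewed from time $t$, with the following properties. Given the schedule, $H_i(W_t-\bar W_{t-})$ is centered Gaussian with covariance at most $\Pi_i(t)$. Moreover,*

$$\mathbb E\operatorname{tr}\Pi_i(t)\le(1+\varepsilon)\varepsilon^{-2},\qquad \mathbb E\|\Pi_i(t)\|\le3. \tag{14}$$

*Proof.* Appendix D. ∎

*2) Compressing policy of a layer.* Suppressing the arguments $i$ and $t$, define

$$\mu=\sqrt{\operatorname{tr}\Pi},\qquad v=\sqrt{1+\|\Pi\|},\qquad z=\sqrt{2\ell},\qquad \xi_0=\mu+1+vz .$$

Let $B$ be the least power of two with $\ln B\ge\xi_0^2/2+2\ell$. If encoder $i$ transmits at time $t$, its codebook has $B=B_i(t)$ labels. The codeword lengths thus depend only on the schedule. Finally, put

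$$r=\sqrt{2\ln B}+2z,\qquad \rho_i(t)=r_i(t)/g_i .$$

We have $r\le\mu+Cv\sqrt\ell$. By (14) and Minkowski's inequality,

$$\varepsilon^2\,\mathbb Er^2\le\Lambda(\ell):=(1+C_1\varepsilon\sqrt\ell)^2$$

for an absolute constant $C_1$. Since $2\ln B\le r^2$ and $r\ge1$, it follows that

$$\sum_if_i\,\mathbb E\ln B_i(t)\le\Lambda(\ell)\frac{a\kappa}2,\qquad \mathbb E\rho_i(t)^2\le\Lambda(\ell)\frac{\kappa_i}a,\qquad \rho_i(t)\ge\varepsilon\sqrt{\frac{\kappa_i}a}. \tag{15}$$

The first quantity in (15) is the expected rate of the layer. The next lemma is the central step.

**Lemma 5.** *From the schedule, the codebooks, the labels sent before time $t$, and private randomness, the decoder can form an estimate $\tilde W_t$ such that, for every $T$,*

$$\frac1T\int_0^T\sum_i\kappa_i\,\mathbb P\big[|W_t^i-\tilde W_t^i|>\rho_i(t)\big]\,dt\le C\kappa\,e^{-\ell/4}. \tag{16}$$

*Proof.* Appendix E. ∎

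*3) Combining the layers.* Fix $a>0$. Run layers $h=0,1,2,\dots$ on the same source, with independent schedules, codebooks and private randomness, and with parameters

$$a_0=a,\qquad a_h=2^{-h}\varepsilon a\quad(h\ge1),\qquad \ell_h=\ell_0+8h .$$

Since $\varepsilon^2\ell_0$ is bounded, $\Lambda(\ell_h)\le C(1+h)$. By (15), the total expected rate is at most

$$\big(\Lambda(\ell_0)+C\varepsilon\big)\,a\kappa/2. \tag{17}$$

Fix $i$ and $t\le T$. Layer $h$ supplies a closed ball with center $\tilde W_t^{i,h}$ and radius $\rho_{i,h}(t)$. Let $F_h$ be the event that this ball misses $W_t^i$. The decoder starts at the center of ball $0$ and projects successively onto balls $1,2,\dots$.

Because $\sum_ha_h<\infty$, almost surely only finitely many layers transmit in $[0,T]$. The remaining balls are centered at $0$, and their radii tend to infinity by (15). So only finitely many $F_h$ occur, and the projections eventually stop moving the point. Call the final point $\hat W_t^i$.

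Projection onto a convex set containing $W_t^i$ does not increase the distance to $W_t^i$. If no $F_h$ occurs, the final error is therefore at most $\rho_{i,0}(t)$. If $h$ is the last index for which $F_h$ occurs, the final error is at most the diameter of ball $h+1$. Thus

$$|W_t^i-\hat W_t^i|^2\le\rho_{i,0}(t)^2+4\sum_{h\ge0}\rho_{i,h+1}(t)^2\,\mathbf 1_{F_h}.$$

The radius $\rho_{i,h+1}(t)$ depends only on the schedule of layer $h+1$, so it is independent of $F_h$. By (15) and (16), the distortion is at most

$$\Lambda(\ell_0)\frac\kappa a+C\kappa\sum_{h\ge0}\frac{\Lambda(\ell_{h+1})}{a_{h+1}}\Big(\frac\varepsilon2\Big)^4e^{-2h}\le\big(\Lambda(\ell_0)+C\varepsilon\big)\frac\kappa a. \tag{18}$$

*4) Removing the randomness.* Let $\Lambda_*=1+C\varepsilon\sqrt{\ln(2/\varepsilon)}$ bound the factors $\Lambda(\ell_0)+C\varepsilon$ in (17) and (18). Choose $a<2R/(\Lambda_*\kappa)$.

The total length sent in $(0,T]$ is a stationary additive functional of the Poisson schedules. By the ergodic theorem and (17), the event that (1) holds has probability tending to one. Conditioned on this event, the expected distortion is at most $(1+o(1))\Lambda_*\kappa/a$. Hence some realization of the schedules and codebooks satisfies both (1) and this distortion bound.

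Fix that realization and replace the decoder by the conditional mean, which can only lower the distortion. The result is a code in the sense of Definition 1. Letting $a\uparrow2R/(\Lambda_*\kappa)$ gives $D^{\rm op}(R)\le\Lambda_*^2\kappa^2/(2R)$, which implies (4). ∎

## V. Event-triggered sampling and noisy channels

### A. Event-triggered sampling

The SOI decoder of [1] adds up the bits it has received and never consults their time stamps. Call a decoder *stamp-free* if $\hat W_t$ is a function of $t$ and of the $L$ bit strings received up to time $t$. For a scalar source, event-triggered sampling with such a decoder beats even Berger's noncausal bound [1]. This gain disappears in high dimension.

**Proposition 1.** *Fix $\Sigma$ and its division into $L$ blocks. For $m$ copies of $W$, let the encoders send bits at arbitrary stopping times, with expected total rate at most $mR$, to a stamp-free decoder. The optimal long-term distortion per copy tends to $\kappa^2/(2R)$ as $m\to\infty$.*

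*Proof.* Codes with deterministic sampling times and lengths are stamp-free, so Theorem 1 gives achievability.

For the converse, choose the grid $t_1,\dots,t_N$ as in Section IV-A. Apply Lemma 1 to the observation generated by the strings at the grid times. These strings are determined by the bits and by $NL$ counts, one for each encoder and grid interval. A count with mean $u$ has entropy at most $1+\ln(1+u)$. By concavity,

$$I(W;\mathcal F_{t_N})\le mRT+NL\left[1+\ln\Big(1+\frac{mRT}{NL\ln2}\Big)\right].$$

Insert this in (7), use (8), and divide by $T$. Let $T\to\infty$, $m\to\infty$ and $\tau\to0$, in that order. ∎

### B. Noise at the channel

Suppose that encoder $i$ has its own unit-intensity white Gaussian channel, of the same dimension as its block, and that $\hat W^i_t$ is fed back to it. Let the total average power be at most $2R$. In this case isolation is exactly free, even for scalar sensors.

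**Proposition 2.** *The optimal long-term distortion is $\kappa^2/(2R)$, whether or not the encoders cooperate.*

*Proof.* The information rate is at most $R$ [23], so (9) applies. The scheme (10) attains the bound, and in it encoder $i$ sends $a(W^i_t-\hat W^i_t)$, which it knows. ∎

## VI. Rate-constrained control with isolated sensors

As in [1], consider a plant driven by the Wiener process and controlled by impulses. Its state is $X_t=W_t+U_t$, where $U_t$ is the sum of the impulses applied up to time $t$. Sensor $i$ observes only $X^i$ and is not told the control. It transmits as in Definition 1, and the controller acts causally on the codewords. The cost is $\frac1T\mathbb E\int_0^T|X_t|^2dt$.

**Theorem 4.** *The optimal long-term cost at sum rate $R$ satisfies the bounds on $D^{\rm op}(R)$ in (4).*

*Proof.* The codewords form a causal observation of $W$, and $-U_t$ is an estimate of $W_t$ with error $X_t$. So (9) gives the lower bound.

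For the upper bound, use the random code of Section IV-D, with each sensor applying its codebook to $H_iX_{t-}=H_iW_t+H_iU_{t-}$. This is the same as applying the codebook translated by $-H_iU_{t-}$ to $H_iW_t$. The controller knows the translation, which depends only on the schedules and on earlier codebooks and labels.

A Poisson codebook is translation invariant in law. Hence the source, the schedules, the translated codebooks and the labels have the same joint law as in the uncontrolled system. Let $-U_t$ be the conditional mean of $W_t$ given the schedules and the translated codebooks and labels up to time $t$. This control is constant between transmissions, and its cost is bounded by (18). Now fix the schedules and the original codebooks as in Step 4 of Section IV-D. ∎

## VII. Conclusion

For causal coding of correlated Wiener processes, isolated encoders need the same sum rate as a centralized encoder. This is exact for parallel copies (Theorem 2). For a single realization it holds up to a factor that is universally bounded and tends to one with the effective dimension per encoder (Theorem 1). A linear drift changes the conclusion by at most $O(D)$ (Theorem 3).

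We have determined the sum rate, not the whole rate region. We have not optimized the constant in (4), and our decoder is not computationally efficient. The exact operational tradeoff for scalar sensors with digital links remains open.

## Appendix

### A. Proof of Lemma 1

Assume that the information and $P$ are finite. In this proof, $X_k$ denotes all $m$ copies at time $t_k$, and $\mathcal G_k=\mathcal F_{t_k}$ with $\mathcal G_0$ trivial. The chain rule gives

$$\begin{aligned}I(W;\mathcal G_N)&\ge\sum_{k=1}^NI(X_k;\mathcal G_k\mid\mathcal G_{k-1})\\&=h(X_1)-h(X_N|\mathcal G_N)+\sum_{k=1}^{N-1}\big[h(X_{k+1}|\mathcal G_k)-h(X_k|\mathcal G_k)\big].\end{aligned}$$

The per-copy error at time $t_N$ is at most $N\operatorname{tr}P$. By the Gaussian maximum-entropy bound, the first two terms sum to at least $-\frac{mn}2\ln(N\operatorname{tr}P)-mc$.

In each copy $j$ we have $X_{k+1,j}=e^{A\tau}(X_{k,j}+V_{k,j})$. The $V_{k,j}\sim\mathcal N(0,\Sigma_\tau)$ are independent across copies and independent of $(X_k,\mathcal G_k)$. So the $k$th bracket equals $m\tau\operatorname{tr}A+I(V_k;X_k+V_k|\mathcal G_k)$, and

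$$I(V_k;X_k+V_k|\mathcal G_k)\ge\sum_jI(V_{k,j};V_{k,j}+e_{k,j})\ge\sum_j\Phi_\tau\big(\mathbb Ee_{k,j}e_{k,j}^\top\big).$$

The last step bounds $h(V_{k,j}|V_{k,j}+e_{k,j})$ by the Gaussian entropy with the error covariance of the best linear estimate.

Finally,

$$2\Phi_\tau(P)=\ln\det\Sigma_\tau-\ln\det\big(\Sigma_\tau-\Sigma_\tau(\Sigma_\tau+P)^{-1}\Sigma_\tau\big).$$

Matrix inversion is operator convex and order reversing, so $\Phi_\tau$ is convex and decreasing. Jensen's inequality gives (7). ∎

### B. Proof of Lemma 2

The map $(y,s)\mapsto(y,s/\varphi_x(y))$ sends the codebook to a Poisson process with intensity $\varphi_x(y)\,dy\,ds$. Its lowest point has the law stated in (i).

Given that point and its label, the other points form a labeled Poisson process whose intensity is Lebesgue measure restricted to the region of larger $\varphi_x$-score. The set $\{(y,s):s\le\theta q(y)\}$ has Lebesgue measure $\theta$, and each label has probability $1/B$. This gives (ii). ∎

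### C. Proof of Lemma 3

At time $k\tau$, encoder $i$ applies a fresh Poisson codebook to its $m$ copies of $\Gamma_{ii}^{1/2}X^i_{k\tau}$. By Lemma 2(i), the selected locations are distributed, jointly with the source, as $m$ independent copies of $(Y_k)$.

Order the messages by time and then by encoder. For each message, let $q$ be the conditional density of its location given all earlier locations. The decoder picks the point of least $q$-score among those with the received label. By Lemma 2(ii), the probability that the first error occurs at this message is at most $\mathbb E\min\{1,\zeta e^\imath/B\}$.

Here $\imath$ is a sum of $m$ i.i.d. integrable terms. So this probability tends to zero if $\frac1m\ln B$ exceeds their mean by a fixed margin. By the chain rule, the means at time $k\tau$ add up to

$$h(Y_k|Y_1,\dots,Y_{k-1})-h(Z_k)=\tfrac12\ln\det\big(I+\Gamma P(k\tau-)\big).$$

The decoder runs the Kalman filter on the decoded locations. It then projects its estimate of the $m$ copies of each block onto the centered ball of squared radius $m(1+\mathbb E|X_t|^2)$. With probability tending to one, uniformly in $t\le T$, decoding is correct and this ball contains the true block. On that event the error is at most the Kalman error.

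The squared error per copy has a bounded second moment. By Cauchy–Schwarz, the complementary event therefore contributes $o(1)$. To fix the codebooks, note that the per-copy Kalman squared errors converge in probability to $\operatorname{tr}P(t)_{ii}$, uniformly in $t\le T$, by the law of large numbers for continuous paths on each sampling interval. The same holds for the per-copy squared norms of the source. Choose a realization for which the conditional probability of a decoding error, or of a deviation larger than $\min\{1,\eta/2\}$ in any of these quantities, is $o(1)$. ∎

### D. Proof of Lemma 4

Fix an encoder $j$ and a time $t$. By (13), the error $e=W-\bar W$ follows $W$ between samples, and at a sample of encoder $i$ it becomes

$$(I-PH_i^\top H_i)\,e-PH_i^\top Z .$$

Read the schedule backward from $t$. Let $\Psi_0=H_j$. Whenever $t-u$ is a point of process $i$, set $\Psi_{u+}=\Psi_u(I-PH_i^\top H_i)$, and otherwise keep $\Psi$ constant. The process $\Psi_u$ is left continuous, and hence predictable for the reversed Poisson processes. Define

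$$\Delta_i(u)=\Psi_uPH_i^\top H_iP\Psi_u^\top,\qquad \Pi'=\sum_{(u,i)}\Delta_i(u),\qquad \Pi''=\int_0^\infty\Psi_u\Sigma\Psi_u^\top du,$$

where the sum runs over the points of the reversed schedule.

Given the schedule, $H_je_{t-}$ is a linear function of the increments of $W$ and of the $Z_k$. It is therefore centered Gaussian, and its covariance is the part of $\Pi'+\Pi''$ with $u<t$. Set $\Pi_j(t)=\Pi'+\Pi''$.

At a point $(u,i)$, the matrix $\Psi P\Psi^\top$ changes by

$$-2\Delta_i(u)+\Psi_uPH_i^\top(H_iPH_i^\top)H_iP\Psi_u^\top\preceq-(2-\varepsilon)\Delta_i(u),$$

by (12). So $\Psi_uP\Psi_u^\top$ decreases from $H_jPH_j^\top$. For every schedule, this gives

$$\Pi'\preceq\frac{H_jPH_j^\top}{2-\varepsilon},\qquad \|\Delta_i(u)\|\le\|\Psi_uP\Psi_u^\top\|\,\|H_iPH_i^\top\|\le\varepsilon^2 .$$

By the first identity in (12), $\Pi''=\int_0^\infty\sum_if_i\Delta_i(u)\,du$. This is the compensator of $\Pi'$. Hence

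$$\mathbb E\operatorname{tr}\Pi_j(t)=2\,\mathbb E\operatorname{tr}\Pi'\le\frac{2\varepsilon^{-2}}{2-\varepsilon}\le(1+\varepsilon)\varepsilon^{-2}.$$

The isometry for compensated Poisson integrals gives

$$\mathbb E\|\Pi'-\Pi''\|_F^2=\mathbb E\sum_{(u,i)}\|\Delta_i(u)\|_F^2\le\varepsilon^2\,\mathbb E\operatorname{tr}\Pi'\le1 .$$

Therefore $\mathbb E\|\Pi_j(t)\|\le2\,\mathbb E\|\Pi'\|+1\le3$. ∎

### E. Proof of Lemma 5

In Steps 1–4 we condition on the schedule. We write $J^k=(J_1,\dots,J_k)$, use the same convention for $M^k$, and let $\mathcal C$ denote all codebooks of the layer.

*Step 1: the decoder.* After receiving $M^{k-1}$, the decoder draws a history $\tilde J^{k-1}$ from the conditional law of $J^{k-1}$ given $M^{k-1}$ and $\mathcal C_1,\dots,\mathcal C_{k-1}$, using fresh private randomness. It runs (13) on the locations in this history, and uses the output as $\tilde W_t$ for $t\in(t_{k-1},t_k]$. For $t\le t_1$ it uses $0$. Put

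$$c_k=H_{i_k}\bar W_{t_k-},\qquad \tilde c_k=H_{i_k}\tilde W_{t_k}.$$

These are the same function of $J^{k-1}$ and of $\tilde J^{k-1}$, respectively. The triple $(x_k,c_k,\tilde c_k)$ is independent of $\mathcal C_k$.

*Step 2: given the true history, the label almost determines the point.* Apply Lemma 2 with $q=\varphi_{c_k}$, and let $u=x_k-c_k$. Then

$$\imath=\tfrac12|u|^2+u^\top Z_k=\tfrac12|u|^2+|u|G\le\tfrac12\xi^2,\qquad \xi:=|u|+|G|, \tag{19}$$

where $G\sim\mathcal N(0,1)$ is independent of $u$. By Lemma 4, $\xi$ is a $v$-Lipschitz function of a standard Gaussian vector, and its mean is at most $\mu+1$. Gaussian concentration gives

$$\mathbb P[\xi>\xi_0]\le e^{-\ell},\qquad \mathbb E\xi^4\le C(\mu^2+v^2)^2. \tag{20}$$

Let $K_k\ge1$ be the rank of $J_k$, by $q$-score, among the points with label $M_k$. By Lemma 2 and Jensen's inequality,

$$\mathbb E\ln K_k\le\mathbb E\ln(1+e^\imath/B).$$

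The last logarithm is at most $e^{-2\ell}$ when $\xi\le\xi_0$, and at most $\xi^2/2$ otherwise. By (20) and Cauchy–Schwarz, $\mathbb E\ln K_k\le C(\mu^2+v^2)e^{-\ell/2}$.

Compare the law of $K_k$ with the law that has mass $1-e^{-\ell}$ at $1$ and mass $e^{-\ell}/(j(j-1))$ at each $j\ge2$. Using $\mathbb P[K_k\ge2]\le\mathbb E\ln K_k/\ln2$, we obtain

$$H(K_k)\le2e^{-\ell}+\ell\,\mathbb P[K_k\ge2]+2\,\mathbb E\ln K_k\le C\ell(\mu^2+v^2)e^{-\ell/2}. \tag{21}$$

*Step 3: the entropy balance.* Let $I_k=I(J^{k-1};M_k\mid M^{k-1},\mathcal C)$. The chain rule gives

$$H(J^k|M^k,\mathcal C)-H(J^{k-1}|M^{k-1},\mathcal C)=H(J_k|J^{k-1},M^k,\mathcal C)-I_k .$$

The point $J_k$ is determined by $J^{k-1}$, $M_k$, $\mathcal C$ and $K_k$. So the first term on the right is at most $H(K_k)$, and by induction all these entropies are finite. They are also nonnegative. Summing over $k$ therefore gives

$$\sum_{t_k\le T}I_k\le\sum_{t_k\le T}H(K_k). \tag{22}$$

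*Step 4: small $I_k$ forces a good prediction.* Say that a vector $c$ *passes* if $\mathcal C_k$ contains a point with label $M_k$ and $\varphi_c$-score at most $Be^{-\ell}$.

The vector $c_k$ passes whenever $\xi\le\xi_0$ and $\zeta\le e^\ell$. So it fails with probability $p\le2e^{-\ell}$.

Let $\tilde p$ be the probability that $\tilde c_k$ fails. The codebooks $\mathcal C_k,\mathcal C_{k+1},\dots$ are independent of $(J^{k-1},\mathcal C_1,\dots,\mathcal C_{k-1})$. Hence, given $(M^{k-1},\mathcal C)$, the law of $(\tilde J^{k-1},M_k)$ is the product of the marginals of $(J^{k-1},M_k)$. The relative entropy between the joint law and this product law is $I_k$. Relative entropy dominates the squared Hellinger distance, so data processing gives $(\sqrt{\tilde p}-\sqrt p)^2\le I_k$. Thus

$$\tilde p\le2I_k+4e^{-\ell}. \tag{23}$$

Now condition on $x_k$ and $\tilde c_k$, and suppose that $w=|x_k-\tilde c_k|>r$. As in (19), the selected point has $\varphi_{\tilde c_k}$-score $\zeta\exp(w^2/2+wG')$, with $G'\sim\mathcal N(0,1)$. Except with probability at most $2e^{-\ell}$, we have $G'\ge-z$ and $\zeta\ge e^{-\ell}$. In that case

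$$\tfrac12w^2+wG'\ge\tfrac12(w-2z)^2>\ln B,$$

so this score exceeds $Be^{-\ell}$. By Lemma 2(ii), another point makes $\tilde c_k$ pass with probability at most $e^{-\ell}$.

Hence a prediction at distance more than $r$ from $x_k$ passes with probability at most $3e^{-\ell}$. Together with (23), this gives

$$\mathbb P\big[|x_k-\tilde c_k|>r_{i_k}(t_k)\big]\le2I_k+7e^{-\ell}. \tag{24}$$

*Step 5: averaging over the schedule.* Let $p_i(t)$ be the probability, given the schedule, that $|W^i_t-\tilde W^i_t|>\rho_i(t)$. It depends only on the schedule strictly before $t$, and the left side of (24) equals $p_{i_k}(t_k)$.

For any nonnegative $\psi_i(t)$ that depends only on the schedule strictly before $t$, the Mecke formula for Poisson processes gives

$$\mathbb E\sum_{t_k\le T}\psi_{i_k}(t_k)=\sum_if_i\int_0^T\mathbb E\psi_i(t)\,dt .$$

Sum (24) over $k$, apply (22) and (21), and use this formula on both sides. By (14), $\mathbb E(\mu^2+v^2)\le C\varepsilon^{-2}$. We obtain

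$$\sum_if_i\int_0^T\mathbb Ep_i(t)\,dt\le C\ell\,\varepsilon^{-2}e^{-\ell/2}\,T\sum_if_i .$$

Since $\ell\ge\ell_0$, we have $\varepsilon^{-2}\le e^{\ell/8}$, and also $\ell\le8e^{\ell/8}$. Since $f_i$ is proportional to $\kappa_i$, this is (16). ∎

## References

[1] N. Guo and V. Kostina, "Optimal causal rate-constrained sampling of the Wiener process," *IEEE Trans. Autom. Control*, vol. 67, no. 4, pp. 1776–1791, 2022; arXiv:1909.01317.

[2] K. Nar and T. Başar, "Sampling multidimensional Wiener processes," in *Proc. IEEE Conf. Decision and Control*, 2014.

[3] T. Berger, "Information rates of Wiener processes," *IEEE Trans. Inf. Theory*, vol. 16, 1970.

[4] A. K. Gorbunov and M. S. Pinsker, "Prognostic epsilon entropy of a Gaussian message and a Gaussian source," *Probl. Inf. Transm.*, vol. 10, 1974.

[5] T. Tanaka, K.-K. K. Kim, P. A. Parrilo and S. K. Mitter, "Semidefinite programming approach to Gaussian sequential rate-distortion trade-offs," arXiv:1411.7632.

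[6] T. Tanaka, M. Skoglund and V. Ugrinovskii, "Optimal sensor design and zero-delay source coding for continuous-time vector Gauss-Markov processes," arXiv:1709.03026.

[7] T. Cuvelier, R. Ogden and T. Tanaka, "Minimum bitrate neuromorphic encoding for continuous-time Gauss-Markov processes," arXiv:2309.06504.

[8] T. Berger, "Multiterminal source coding," in *The Information Theory Approach to Communications*, Springer, 1978; S.-Y. Tung, *Multiterminal Source Coding*, Ph.D. thesis, Cornell University, 1978.

[9] A. B. Wagner, S. Tavildar and P. Viswanath, "Rate region of the quadratic Gaussian two-encoder source-coding problem," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[10] J. Wang, J. Chen and X. Wu, "On the sum rate of Gaussian multiterminal source coding: New proofs and results," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[11] Y. Yang, Y. Zhang and Z. Xiong, "A new sufficient condition for sum-rate tightness in quadratic Gaussian multiterminal source coding," arXiv:1009.2077.

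[12] R. Zamir and T. Berger, "Multiterminal source coding with high resolution," *IEEE Trans. Inf. Theory*, vol. 45, 1999.

[13] J. Chen, L. Xie, Y. Chang, J. Wang and Y. Wang, "Generalized Gaussian multiterminal source coding: The symmetric case," arXiv:1710.04750.

[14] V. Kostina and B. Hassibi, "The CEO problem with inter-block memory," arXiv:1910.02534.

[15] S. Li, T. Tanaka and H. Kim, "Rate lower bounds for multi-sensor networked control and their application to decoder side information," arXiv:2607.04172.

[16] C. Chang, S. Draper and A. Sahai, "Lossless coding for distributed streaming sources," arXiv:cs/0610144.

[17] O. Ordentlich and U. Erez, "Integer-forcing source coding," *IEEE Trans. Inf. Theory*, vol. 63, 2017.

[18] C. T. Li and A. El Gamal, "Strong functional representation lemma and applications to coding theorems," *IEEE Trans. Inf. Theory*, vol. 64, 2018.

[19] C. T. Li and V. Anantharam, "A unified framework for one-shot achievability via the Poisson matching lemma," *IEEE Trans. Inf. Theory*, vol. 67, 2021.

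[20] D. A. Spielman and N. Srivastava, "Graph sparsification by effective resistances," *SIAM J. Comput.*, vol. 40, 2011.

[21] T. Strohmer and R. Vershynin, "A randomized Kaczmarz algorithm with exponential convergence," *J. Fourier Anal. Appl.*, vol. 15, 2009.

[22] O. V. Lepski, "On a problem of adaptive estimation in Gaussian white noise," *Theory Probab. Appl.*, vol. 35, 1990.

[23] T. T. Kadota, M. Zakai and J. Ziv, "Mutual information of the white Gaussian channel with and without feedback," *IEEE Trans. Inf. Theory*, vol. 17, 1971.
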